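\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\opt}{\mathtt{opt}}

\title{Obviously Strategyproof Facility Location:\\ the Lower Bound in Two Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The median rule locates a facility on the line optimally and is strategyproof. \citet{FV17} proved that obviously strategyproof (OSP) mechanisms do far worse. Unless the $n$ agents are monitored, no such mechanism approximates the social cost within a factor smaller than $n-1$, whatever payments it uses.

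We give a short proof of this theorem, based on two mirror-image profiles and two inequalities. It needs no auxiliary lemma and no case analysis. The same inequalities give the bound $n-1-\frac{n-2}{m}$ when the agents are confined to $m$ equally spaced points, and we show that this value is exact for every $m\geq 2$.
\end{abstract}

\section{Introduction}
An agent may fail to notice that a strategyproof mechanism gives her no reason to lie. Obvious strategyproofness (OSP), defined by \citet{Li17}, addresses this with a stronger requirement. Whenever an agent moves, the worst outcome that can follow her honest action must be at least as good for her as the best outcome that can follow any other action.

This requirement excludes several classical rules. \citet{AG18} show that it is incompatible with stable matching. \citet{BG17} characterize the unanimous OSP rules for single-peaked preferences without money, and the median rule \citep{Mou80} is not among them.

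\citet{FV17} measure the loss in terms of approximation. They observe that nothing is lost if agents are \emph{monitored}, in the sense of \citet{KMV15}. Their main lower bound (Theorem~3 of their paper) shows that payments cannot replace monitoring: for facility location on the line, no OSP mechanism with money improves on the ratio $n-1$ of a dictatorship. They also prove this bound for mechanisms with monitoring but no money, and a bound of $2$ for scheduling related machines. A journal version is \citep{FV21}, and \citep{FV22} studies both problems for agents capable of some contingent reasoning. The scheduling bound has since been raised to $\sqrt n$ \citep{FMPV18} and then to $n$ \citep{FV23}.

\subsection{Our Contribution}
We give a simpler proof of the bound $n-1$ for mechanisms with money.

The original proof\footnote{Theorem numbers and comparisons refer to the arXiv version of \citep{FV17}. We know of no shorter earlier proof, but we have not checked the proofs printed in \citep{FV21,FV22}.} relies on a separate lemma about the position of the facility. It restricts the mechanism to a grid whose mesh depends on the target ratio, and selects the leftmost and the rightmost pair of neighbouring types that the first agent to act tells apart. It then branches on the half of the grid containing such a pair. The contradiction comes from three successive claims about two profiles, in one of which the other agents sit next to the first agent.

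We instead put the other agents all the way to the left in one profile, and all the way to the right in the other. The position of the separated pair then becomes irrelevant, and one estimate serves both profiles. Any ratio below $n-1$ makes the facility follow the other agents. So the first agent's right-hand type can end up with a facility far to the left, and her left-hand type with one far to the right. Each type prefers the other's facility, and no payment can keep both honest.

On the real line this is the whole proof (Theorem~\ref{thm:line}), and no grid is needed. The original argument also covers bounded intervals and fine finite grids. A few more lines recover these cases (Theorem~\ref{thm:grid}), with a better constant that turns out to be exact (Theorem~\ref{thm:tight}). For completeness, we also derive the two other approximation lower bounds of \citep{FV17} from profiles of the same kind. None of our proofs uses an external result.

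Several ingredients are not ours. Considering the first agent who acts on her type, choosing neighbouring types on a grid, and combining two OSP constraints to cancel the payments are all steps of the original proof. The last is the two-cycle case of cycle monotonicity \citep{Roc87}, developed for OSP by \citet{FMPV18}. For mechanisms without money, placing the other agents away from the first one appears in \citep[Theorem~4]{FV17} and in the argument of \citet{BG17} against the median. What we add is the symmetric choice of profiles in the presence of money, the shorter argument it allows, and the exact ratio on grids.

\section{Preliminaries}
\paragraph{Mechanisms.}
There are $n$ agents, each with a private \emph{type} in a domain $D$. A deterministic \emph{mechanism} $\M=(f,\p)$ is a rooted tree. At each internal vertex, one or more agents take an action that depends on their own type, and these actions select a child. Each profile $\x\in D^n$ thus leads to a leaf, labelled with a solution $f(\x)$ and a payment $p_i(\x)\in\real$ to each agent $i$. We write $t(z)$ for the cost of solution $z$ to type $t$. When the agents act according to $\x$, agent $i$ of true type $t$ has total cost
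\[
c_i(t,\x)=t(f(\x))-p_i(\x).
\]
We assume nothing about the payments; in particular, we do not assume voluntary participation.

\paragraph{Obvious Strategyproofness.}
Agent $i$ \emph{separates} two types at a vertex $u$ if they prescribe different actions for her at $u$. The mechanism is \emph{OSP} if
\[
c_i(x_i,\x)\leq c_i(x_i,\y)
\]
whenever $\x$ and $\y$ both reach a vertex at which $i$ separates $x_i$ and $y_i$.

Let $G\subseteq D$, and suppose that $f$ is not constant on $G^n$. The profiles in $G^n$ follow a common path from the root for as long as nobody separates two types of $G$. They do not all reach the same leaf. Hence there is a vertex, \emph{reached by every profile in $G^n$}, at which some agent separates two types of $G$. As in \citep{FV17}, we call her the \emph{divergent agent} for $G$. If $G$ is a finite set of reals, she separates two consecutive elements of $G$, since her action is not constant on $G$.

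\paragraph{Monitoring.}
Under monitoring, an agent bears at least the cost that she claims to have, so $c_i(t,\x)=\max\{t(f(\x)),x_i(f(\x))\}-p_i(\x)$. If all agents report their types and receive $p_i(\x)=x_i(f(\x))$, this cost is always nonnegative, and it is zero for an honest agent. Every $f$ can therefore be made OSP with monitoring; this is Theorem~1 of \citep{FV17}, with its proof. Below, there is no monitoring unless we say so.

\paragraph{Facility Location.}
Here $D\subseteq\real$, a solution is any point $z\in\real$, and $t(z)=|t-z|$. The \emph{social cost} of $z$ on $\x$ is $\sum_i|x_i-z|$, and $\opt(\x)$ is its minimum. A mechanism is \emph{$k$-approximate} if the social cost of $f(\x)$ is at most $k\cdot\opt(\x)$ for every $\x$. Such a mechanism has $f(t,\ldots,t)=t$, so it has a divergent agent for every $G$ with $|G|\geq2$. We take $n\geq 3$, since for $n=2$ the lower bounds say only that $k\geq1$.

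\section{Facility Location}
We start with the theorem of Ferraioli and Ventre.

\begin{theorem}\label{thm:line}
If an OSP mechanism for facility location on $D=\real$, with arbitrary payments, is $k$-approximate, then $k\geq n-1$.
\end{theorem}
\begin{proof}
Suppose that $k<n-1$, that is, $\rho=\frac{k-1}{n-2}<1$. Let $i$ be the divergent agent for $\real$, and let $s<t$ be two types that she separates. For $a\leq s$ and $b\geq t$, consider two profiles:
\begin{itemize}
\item in $\x$, agent $i$ is at $t$ and all the others are at $a$;
\item in $\y$, agent $i$ is at $s$ and all the others are at $b$.
\end{itemize}
Write $X=f(\x)$ and $Y=f(\y)$.

In $\x$, agent $i$ and one agent at $a$ together contribute at least $t-a=\opt(\x)$ to the social cost. Each of the other $n-2$ agents contributes at least $X-a$. Hence $(n-2)(X-a)\leq(k-1)(t-a)$. With the mirror image of this estimate for $\y$, we have
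\begin{equation}\label{eq:apx}
X\leq a+\rho\,(t-a),\qquad Y\geq b-\rho\,(b-s).
\end{equation}

Both profiles reach the vertex where $i$ separates $s$ and $t$. So OSP gives $c_i(t,\x)\leq c_i(t,\y)$ and $c_i(s,\y)\leq c_i(s,\x)$. The payments cancel in the sum, which is
\begin{equation}\label{eq:osp}
|t-X|+|s-Y|\leq|s-X|+|t-Y|.
\end{equation}

Since $\rho<1$, taking $-a$ and $b$ large enough in \eqref{eq:apx} gives $X<s<t<Y$. Then $|t-X|>|s-X|$ and $|s-Y|>|t-Y|$, contradicting \eqref{eq:osp}.
\end{proof}

On a bounded domain we cannot move $a$ and $b$ arbitrarily far, but the same two inequalities suffice. An \emph{$m$-grid} is a set of $m\geq2$ equally spaced reals.

\begin{theorem}\label{thm:grid}
If $D$ contains an $m$-grid, then every $k$-approximate OSP mechanism for facility location on $D$, with arbitrary payments, has
\[
k\geq n-1-\frac{n-2}{m}.
\]
In particular, $k\geq n-1$ if $D$ contains an interval of positive length.
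\end{theorem}
\begin{proof}
We may again assume that $\rho=\frac{k-1}{n-2}<1$. Let $a<b$ be the ends of the grid, and let $s<t$ be consecutive grid points separated by the divergent agent for the grid. Then \eqref{eq:apx} and \eqref{eq:osp} hold as before, and \eqref{eq:apx} gives $X<t$ and $s<Y$.

If also $X<Y$, there would be a point $z$ with $\max\{s,X\}<z<\min\{t,Y\}$, and then
\[
|s-X|+|t-Y|<(z-s)+(z-X)+(t-z)+(Y-z)=|t-X|+|s-Y|,
\]
contrary to \eqref{eq:osp}. So $Y\leq X$, and \eqref{eq:apx} gives $b-\rho(b-s)\leq a+\rho(t-a)$. That is,
\[
\rho\geq\frac{b-a}{(b-a)+(t-s)}=1-\frac1m .
\]
The bound follows from $k=1+(n-2)\rho$. An interval contains an $m$-grid for every $m$.
\end{proof}

Thus the ratio $n-1-\varepsilon$ is ruled out as soon as $m>(n-2)/\varepsilon$. The grids in the original proof have $m\geq 1+2(n-2)/\varepsilon$, so all of them are covered.

We next turn to mechanisms that have monitoring but no money. The statement and its incentive argument are those of \citep[Theorem~4]{FV17}, with \eqref{eq:apx} replacing the lemma used there.

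\begin{prop}
Let $D$ contain an interval of positive length. If a $k$-approximate mechanism without payments is OSP with monitoring, then $k\geq n-1$.
\end{prop}
\begin{proof}
Take an $m$-grid in $D$ and keep the notation of the last proof. Inequalities \eqref{eq:apx} still hold, as they use only the approximation guarantee. If everybody acts according to $s$, the facility is at $s$, and the monitored cost of type $t$ is $t-s$. So OSP gives $|t-X|\leq t-s$, whence $X\geq s$. Symmetrically, $Y\leq t$. Substituting in \eqref{eq:apx}, we get $(b-a)-(t-s)\leq\rho\,((b-a)+(t-s))$. Hence $\rho\geq1-2/m$ for every $m$.
\end{proof}

\subsection{A Matching OSP Mechanism for Grids}
We now show that Theorem~\ref{thm:grid} cannot be improved; the lower bounds do not depend on this subsection. After translating and scaling, an $m$-grid is $D=\{0,\ldots,m-1\}$. Set $\rho=1-1/m$, and cut $[0,m-1]$ into the $m$ equal cells
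\[
I_j=[L_j,R_j]=[\rho j,\rho(j+1)],\qquad j\in D.
\]
Note that $j-1\leq L_j\leq j\leq R_j\leq j+1$. Let $P$ be the continuous function on $[0,m-1]$ with $P(0)=0$ that has slope $-1$ on each $[L_j,j]$ and slope $+1$ on each $[j,R_j]$.

In the following \emph{cell mechanism}, one agent chooses a cell and the others can move the facility to an end of that cell by unanimous consent. The second stage uses sequential vetoes, like the rules of \citet{BG17}.
\begin{enumerate}
\item Agent $1$ reports her position $j$.
\item Agent $2$ reports whether she is to the left of $j$, at $j$, or to the right of $j$. If she is at $j$, the facility is placed at $j$.
\item Otherwise, agents $3,\ldots,n$ are asked in turn whether they are strictly on the side of $j$ that agent $2$ reported. At the first ``no'', the facility is placed at $j$. If all say ``yes'', it is placed at the end of $I_j$ on that side.
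\item If the facility is at $z$, agent $1$ receives $P(z)$. There are no other payments.
\end{enumerate}

\begin{theorem}\label{thm:tight}
The cell mechanism is OSP and $\left(n-1-\frac{n-2}{m}\right)$-approximate.
\end{theorem}
\begin{proof}
We first check OSP. If agent $1$ has type $j$ and the facility is at $z$, her cost is $|z-j|-P(z)$. This is at least $-P(j)$, because $P$ is $1$-Lipschitz. Equality holds for $z\in I_j$, which is guaranteed when she is honest.

Once $j$ is reported, the possible locations are $L_j$, $j$ and $R_j$. An agent at $j$ obtains $j$ by answering honestly. An agent to the left of $j$ weakly prefers $L_j$ to $j$, and $j$ to $R_j$. Her honest answer leads to $L_j$ or $j$, and any other answer leads to $j$ or $R_j$. Agents to the right of $j$ are symmetric.

It remains to bound the social cost on a profile $\x$, with $x_1=j$, by $(1+(n-2)\rho)\,\opt(\x)$. The rule locating the facility is symmetric under the reflection $z\mapsto m-1-z$.

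Suppose first that agents $2,\ldots,n$ are all strictly on one side of $j$, say the left, with the leftmost at $w\geq0$. They all lie in $[w,L_j]$, and the facility is at $L_j$. Agent $1$ and a leftmost agent together contribute $j-w\leq\opt(\x)$. Each of the other $n-2$ agents contributes at most $\rho j-w\leq\rho(j-w)$, as required.

Otherwise the facility is at $j$. Let $\mu$ be an optimal location, say with $\mu\leq j$. Agent $1$ and at least one other agent have positions at least $j$, so $\opt(\x)\geq2(j-\mu)$. Moving the facility from $\mu$ to $j$ does not hurt these two agents. It costs each of the other $n-2$ at most $j-\mu\leq\opt(\x)/2\leq\rho\cdot\opt(\x)$.
\end{proof}

\section{Machine Scheduling}
In this problem agent $i$ owns a machine, and her type $x_i>0$ is its processing time per unit of load. If the machine receives load $f_i$, her cost is $x_if_i$. The goal is to minimize the makespan $\max_i x_if_i$. Theorem~2 of \citep{FV17} proves a lower bound of $2$ with two machines and two unit jobs, using voluntary participation and a formula for the payments. Putting the other agent at the two ends of the domain makes both unnecessary. This is a small instance of the two-cycle method of \citet{FMPV18}, and we claim no novelty for it.

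\begin{prop}
For two machines, two unit jobs and $D\supseteq\{1,4,16\}$, no OSP mechanism has approximation ratio smaller than $2$.
\end{prop}
\begin{proof}
With a ratio below $2$, machines of equal type get one job each, and a machine at least four times faster than the other gets both. So there is a divergent agent $i$ for $\{1,4,16\}$, and she separates $(s,t)=(1,4)$ or $(s,t)=(4,16)$. In $\x$, let $i$ have type $t$ and the other machine type $16$. In $\y$, let $i$ have type $s$ and the other machine type $1$. The pair $(f_i(\x),f_i(\y))$ is $(2,1)$ or $(1,0)$. But adding the two OSP constraints, as for \eqref{eq:osp}, gives $(t-s)(f_i(\x)-f_i(\y))\leq0$, a contradiction.
\end{proof}

\section{Conclusions}
The lower bound of \citet{FV17} follows from one decision of one agent and two mirror-image profiles. The same two profiles determine the best ratio achievable with money on every equally spaced domain.

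We leave two questions open. The cell mechanism pays its first agent: what is the exact ratio on an $m$-grid without money? And do two profiles still determine the best ratio when the points of the domain are unevenly spaced?

\end{document}
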